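\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Spch}{\mathrm{Sp}^{\mathrm{ch}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{A Short Proof of the Non-Existence of Higher J-Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Carmeli's theorem that, for a connective spectrum built from telescopes, maps to the $p$-completed units of the $p$-complete sphere depend only on its $K(1)$-localization. The proof is organized around a single retraction, supplied by the Segal conjecture for the group of order $p$.
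\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
The $J$-homomorphism is an infinite loop map from the stable orthogonal group to the units of the sphere spectrum, and its image is a phenomenon of chromatic height one. It is tempting to look for elements of greater height by mapping other connective spectra, such as covers of Lubin--Tate theories or algebraic $K$-theory spectra, to the units $\Sph_p^\times$ of the $p$-complete sphere. Carmeli \cite{CarJ} proved that, for a large class of sources, such maps carry no information beyond height one.

His proof, the only one we know of, combines three substantial results. The first is the computation of the strict Picard spectrum of $\Sph_p$ \cite{CarPic}, which he uses to construct a non-connective delooping of the units. The second is Lee's theorem on the stable cohomotopy of Eilenberg--MacLane spaces \cite{Lee}. The third is the theory of chromatic cyclotomic extensions \cite{CSYcyc}, which rests on the $\infty$-semiadditivity of $T(n)$-local spectra and relates those spaces to telescopes.

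We give a proof that needs none of the three and involves no Eilenberg--MacLane space beyond $BC_p$. The two properties of the units that Carmeli draws from the first two results come out as by-products (Remark~\ref{rem:inputs}).

\subsection{Main Result}
Fix a prime $p$. For finite $n$, write $T(n)$ for the mapping telescope of a $v_n$-self map on a finite type $n$ spectrum; in particular $p$ is invertible on $T(0)$. Put $T(\infty)=\FF_p$. Following \cite{CarJ}, we denote by $\Spch$ the smallest full subcategory of spectra which contains $T(n)$ for $0\le n\le\infty$ and is closed under colimits and desuspensions.

\begin{theorem}[Carmeli]\label{thm:intro}
For every connective $X\in\Spch$ there is an equivalence
\[
\Map(X,\Sph_p^\times)\simeq \Hom(\pi_0X,\FF_p^\times)\times\Map(\tau_{\ge0}L_{K(1)}X,(\Sph_p^\times)^\wedge_p).
\]
\end{theorem}

We use the Segal conjecture for $C_p$, the Tate diagonal, Kuhn's Tate vanishing theorem, the nilpotence theorem, and the telescope conjecture at height one. Each is stated where it is needed, and each already underlies the original proof.

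\subsection{Outline of the Proof}
Let $G=(\Sph_p^\times)^\wedge_p$ and $A=BC_p$. The Segal conjecture turns the ring map $\Sph_p^A\to\Sph_p^{tC_p}$ into a retraction onto the constants. Passing to units gives a map
\[
r\colon\tau_{\ge0}(G^A)\longrightarrow G,
\]
which behaves like averaging over the group $A$. We use two of its properties.
\begin{enumerate}
\item It splits the transfer. A map $X\to G$ can therefore be recovered from its restriction to the more highly connected spectrum $X\otimes\Sigma^\infty A$. It follows formally that $h(X)=[\tau_{\ge0}X,G]$ is a cohomology theory which vanishes on bounded above spectra.
\item It is invariant under translation. This forces every class in $h(T(n))$ to be divisible by a certain self-map of $T(n)$, which is nilpotent when $n\ge2$. Hence $h$ vanishes on these telescopes.
\end{enumerate}
The theorem is then checked on the generators of $\Spch$.

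Several of the ideas have earlier sources. The plan of passing to a cohomology theory and testing it on telescopes is that of \cite{CarJ}. Comparing the multiplicative transfer with the Tate-valued Frobenius is the central idea of \cite{CarPic}, where it is applied to strict elements. Corollary~\ref{cor:split} is a multiplicative counterpart of the Kahn--Priddy theorem, and its proof is modeled on Segal's argument \cite{Segal}, of which Balderrama \cite{Bal} gives a modern account. Yuan \cite{Yuan} used the Segal conjecture to give $\Sph_p$ a semiadditive structure of height one, and records Schlank's observation that this implies Lee's theorem; property (2) is in the same spirit. The self-map in (2) is the cardinality of $BC_p$ in the sense of \cite{CSYheight}. Its nilpotence can be deduced from results there, but we prove it directly. Our contribution is the two arguments that apply $r$ to arbitrary maps into $G$, Propositions~\ref{prop:covers} and~\ref{prop:telescopes}.

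\section{An Invariant Retraction}
In this section we construct $r$. The fiber of $\Sph_p^\times\to\FF_p^\times$ has homotopy groups $1+p\ZZ_p$ in degree $0$ and finite $p$-groups above, so it is $p$-complete. Since $p$ is invertible on $\FF_p^\times$, this fiber is $G$, and
\begin{equation}\label{eq:units}
\Sph_p^\times\simeq\FF_p^\times\oplus G.
\end{equation}

For a spectrum $Y$, write $Y[A]=Y\otimes\Sigma^\infty_+A$. Let $\nabla\colon Y[A]\to Y$ and $\Delta\colon Y\to Y^A$ be the maps induced by $A\to\pt$. The Tate construction for the trivial $C_p$-action on $Y$ is defined by the cofiber sequence
\begin{equation}\label{eq:norm}
Y[A]\xrightarrow{\ \Nm\ }Y^A\longrightarrow Y^{tC_p},
\end{equation}
whose second map is lax symmetric monoidal in $Y$. This structure depends only on the space $A$, and not on its base point \cite[\S I.1, Theorems I.3.1 and I.4.1]{NS}. The translation action of the group $A$ on itself therefore acts on \eqref{eq:norm}. If $Y$ is a commutative ring spectrum, the action on $Y^A\to Y^{tC_p}$ is through ring maps. The maps $\nabla$ and $\Delta$ are $A$-equivariant for the trivial action on $Y$.

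Let $t\colon\Sph[A]\to\Sph$ be the transfer. The induced map $t^*\colon Y\to Y^A$ is adjoint to the $C_p$-equivariant composite $Y\to Y^{\oplus p}\to Y$ of the diagonal and the sum. For connective $Y$, we regard $\Delta$ and $t^*$ as maps to $\tau_{\ge0}(Y^A)$.

We need the following two results.
\begin{itemize}
\item \emph{The Segal conjecture for $C_p$} (\cite{Lin,Gun}; see \cite{Nik} for a short proof). The composite $\Sph_p\xrightarrow{\Delta}\Sph_p^A\to\Sph_p^{tC_p}$ is an equivalence.
\item \emph{The Tate diagonal} \cite[\S III.1]{NS}. For every spectrum $Y$, the map
\[
\Omega^\infty Y\to\Omega^\infty(Y^{\otimes p})^{hC_p}\to\Omega^\infty(Y^{\otimes p})^{tC_p},\qquad y\mapsto y^{\otimes p},
\]
is obtained by applying $\Omega^\infty$ to a map of spectra $Y\to(Y^{\otimes p})^{tC_p}$.
\end{itemize}

\begin{prop}\label{prop:retraction}
There is an $A$-equivariant map $r\colon\tau_{\ge0}(G^A)\to G$, for the trivial action on the target, such that $r\Delta=\id$ and $rt^*$ induces the identity on $\pi_*G$.
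\end{prop}

\begin{proof}
The equivalence in the Segal conjecture is an equivariant map of commutative ring spectra. Inverting it, we obtain an equivariant ring map
\[
\rho\colon\Sph_p^A\longrightarrow\Sph_p^{tC_p}\simeq\Sph_p,\qquad\rho\Delta=\id.
\]
The functor of units, with values in connective spectra, preserves limits. So $\rho$ induces an equivariant map $\rho^\times\colon\tau_{\ge0}((\Sph_p^\times)^A)\to\Sph_p^\times$ with $\rho^\times\Delta=\id$.

Addition in $\Sph_p^\times$ is multiplication in $\Sph_p$. On underlying spaces, $t^*$ thus sends a unit to its $p$-th power, made $C_p$-invariant by cyclic permutation of the factors. Hence $\Omega^\infty(\rho^\times t^*)$ is the restriction to the units of $\Omega^\infty\varphi$, where $\varphi$ is the Tate diagonal followed by multiplication:
\[
\varphi\colon\Sph_p\longrightarrow(\Sph_p^{\otimes p})^{tC_p}\longrightarrow\Sph_p^{tC_p}\simeq\Sph_p.
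\]
This map of spectra sends $1$ to $1$, and $[\Sph_p,\Sph_p]=\pi_0\Sph_p$, so it is homotopic to the identity. Therefore $\rho^\times t^*$ induces the identity on homotopy groups. Define $r$ by composing $\rho^\times$ with the inclusion of the summand $G$ in \eqref{eq:units} and the projection onto it.
\end{proof}

Let $P=\Sigma^\infty A$, a $1$-connective spectrum. The map $t-p\nabla\colon\Sph[A]\to\Sph$ vanishes on the base point, so it factors as $\Sph[A]\xrightarrow{q}P\xrightarrow{\lambda}\Sph$.

\begin{cor}\label{cor:split}
The map $\lambda^*\colon G\to\tau_{\ge0}\hom(P,G)$ has a left inverse.
\end{cor}

\begin{proof}
The composite $rq^*\lambda^*=rt^*-p\,r\Delta$ acts on $\pi_*G$ as multiplication by $1-p$. These groups are $\ZZ_p$-modules, so the composite is an equivalence.
\end{proof}

\section{Maps from Connective Covers}
Our first use of $r$ is to show that maps to $G$ ignore the low homotopy groups of their source.

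\begin{prop}\label{prop:covers}
For every spectrum $X$ and every $k\ge0$, restriction is a bijection
\[
[\tau_{\ge k}X,G]\xrightarrow{\ \sim\ }[\tau_{\ge k+1}X,G].
\]
\end{prop}

\begin{proof}
By adjunction, the left inverse in Corollary~\ref{cor:split} gives maps
\[
s\colon[Y\otimes P,G]\to[Y,G],\qquad s\big(f\circ(Y\otimes\lambda)\big)=f,
\]
natural in the connective spectrum $Y$.

We may assume that $X$ is $k$-connective. Let $i\colon X'\to X$ be its $(k+1)$-connective cover. Since $X\otimes P$ is $(k+1)$-connective, there is a map $g\colon X\otimes P\to X'$ with $ig=X\otimes\lambda$. We also have $g\circ(i\otimes P)=X'\otimes\lambda$, because the two sides agree after composing with $i$ and their source is $(k+1)$-connective. For $f\colon X\to G$ and $f'\colon X'\to G$ we obtain
\[
s(fig)=f,\qquad s(f'g)\circ i=s\big(f'g\circ(i\otimes P)\big)=f'.
\]
Thus $f'\mapsto s(f'g)$ is inverse to restriction along $i$.
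\end{proof}

\begin{defn}
For a spectrum $X$, let $h(X)=[\tau_{\ge0}X,G]$. We call $X$ \emph{negligible} if $h(\Sigma^kX)=0$ for all $k\in\ZZ$.
\end{defn}

By Proposition~\ref{prop:covers}, the functor $h$ inverts every map which is an isomorphism on homotopy groups in all sufficiently large degrees.

\begin{cor}\label{cor:negligible}
Negligible spectra are closed under colimits and desuspensions, and $h$ inverts every map with negligible fiber. Bounded above spectra are negligible, as are spectra on which $p$ is invertible.
\end{cor}

\begin{proof}
For the first sentence, it is enough to show that $h$ takes sums to products and cofiber sequences to exact sequences. The former holds because $\tau_{\ge0}$ preserves sums. Given a cofiber sequence $X\to Y\to Z$, let $Z'$ be the cofiber of $\tau_{\ge0}X\to\tau_{\ge0}Y$. By the five lemma, $Z'\to Z$ is an isomorphism on $\pi_i$ for $i\ge1$. Hence $h(Z)\cong h(Z')=[Z',G]$, and $h(Z)\to h(Y)\to h(X)$ is exact.

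If $X$ is bounded above, then $h$ inverts $0\to\Sigma^kX$. If $p$ is invertible on $X$, then it is invertible on $\tau_{\ge0}\Sigma^kX$, which therefore has only the zero map to the $p$-complete spectrum $G$.
\end{proof}

\section{Maps from Telescopes}
We now turn to the equivariance of $r$. Throughout this section $2\le n<\infty$, $K=K(n)$, and $T$ is the telescope of a $v_n$-self map of a finite $p$-local spectrum $F$ of type $n$. Recall that $T$ is $K(m)$-acyclic for $m\ne n$, including $m=\infty$, and that $F\to T$ is the smashing localization $F\to L_n^fF$ \cite{MilFin}. In particular $\hom(T,T)\simeq\hom(F,T)$, and $T\otimes Y$ is $T(n)$-local for every spectrum $Y$. We use two further results.
\begin{itemize}
\item \emph{Tate vanishing} (\cite[Theorem 1.5]{Kuhn}; see \cite{CM} for a short proof). If $Y$ is $T(n)$-local, then $L_{T(n)}(Y^{tC_p})=0$.
\item \emph{The nilpotence theorem} \cite[Theorem 3]{HS}. If $R$ is a $p$-local ring spectrum, an element of $\pi_*R$ whose Hurewicz image in $K(m)_*R$ is zero for all $0\le m\le\infty$ is nilpotent.
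\end{itemize}

If $Y$ is $T$ or a $K$-module, then $Y$, $Y[A]$ and $Y^A$ are all $T(n)$-local. Tate vanishing then says that the norm in \eqref{eq:norm} is an equivalence.

\begin{defn}
For a spectrum $Y$ whose norm map is an equivalence, let
\[
c_Y\colon Y\xrightarrow{\ \Delta\ }Y^A\xrightarrow{\ \Nm^{-1}\ }Y[A]\xrightarrow{\ \nabla\ }Y.
\]
This self-map is natural in $Y$ and commutes with suspension.
\end{defn}

\begin{prop}\label{prop:nilpotent}
The map $c_K$ is null, and the map $c_T$ is nilpotent.
\end{prop}

\begin{proof}
We have $K^*(A)=K^*[x]/(x^{p^n})$ and $K^*(A\times A)=K^*[y,x]/(y^{p^n},x^{p^n})$, and the multiplication of $A$ pulls $x$ back to the formal sum $y+_Kx$. These rings are concentrated in even degrees, so they are commutative even for $p=2$. The formal group law of $K$ is the reduction modulo $p$ of the one with logarithm
\[
\ell(x)=\sum_{i\ge0}v_n^{(p^{ni}-1)/(p^n-1)}\,\frac{x^{p^{ni}}}{p^i}.
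\]
Since $n\ge2$, we have $\ell'(x)\equiv1\pmod p$. The coefficient of $y$ in the formal sum is $1/\ell'(x)$, so
\begin{equation}\label{eq:fgl}
y+_Kx\equiv x+y\pmod{y^2}.
\end{equation}

The map $I=\nabla\circ\Nm^{-1}\colon K^A\to K$ is $K$-linear and $A$-equivariant. By equivariance, applying $I$ in the variable $x$ to the translate $y+_Kx$ of $x$ gives the constant $I(x)\in K^*[y]/(y^{p^n})$. By \eqref{eq:fgl}, the result is also congruent to $I(x)+y\,I(1)$ modulo $y^2$. Hence $I(1)=0$, and the $K$-linear map $c_K=I\Delta$ is null.

Now regard $c_T$ as an element of $\pi_0R$, where $R$ is the ring spectrum
\[
R=\hom(T,T)\simeq\hom(F,T)\simeq DF\otimes T.
\]
We have $K(m)_*R=0$ for $m\ne n$. The Hurewicz image of $c_T$ in $K_0R=[F,K\otimes T]$ is the composite $F\to T\xrightarrow{c_T}T\to K\otimes T$, which by naturality factors through $c_{K\otimes T}$. That map is null, because $K\otimes T$ is a finite sum of suspensions of $K$. The nilpotence theorem finishes the proof.
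\end{proof}

\begin{prop}\label{prop:telescopes}
The spectrum $T$ is negligible.
\end{prop}

\begin{proof}
Every shift of $T$ is again a telescope, so it suffices to prove that $h(T)=0$. By Proposition~\ref{prop:nilpotent}, this follows if $c_T^*\colon h(T)\to h(T)$ is surjective.

Let $W=\tau_{\ge0}T$, and let $f\colon W\to G$ be a class in $h(T)$. Define $g\in h(T[A])$ to be the $A$-equivariant composite
\[
g\colon\tau_{\ge0}(T[A])\xrightarrow{\ \Nm\ }\tau_{\ge0}(T^A)\simeq\tau_{\ge0}(W^A)\xrightarrow{\ f^A\ }\tau_{\ge0}(G^A)\xrightarrow{\ r\ }G.
\]
Its pullback along $\Nm^{-1}\Delta\colon T\to T[A]$ is $rf^A\Delta=r\Delta f=f$.

The restriction of $g$ to $W[A]$ is an equivariant map to a spectrum with trivial action. It therefore factors through the map to the homotopy orbits, which is $\nabla\colon W[A]\to W$. In other words, there is $f'\in h(T)$ such that $g$ and $\nabla^*f'$ have the same image in $h(W[A])$. The cofiber of $W[A]\to T[A]$ is $(\tau_{<0}T)[A]$, a colimit of bounded above spectra. By Corollary~\ref{cor:negligible}, the map $h(T[A])\to h(W[A])$ is an isomorphism, and so $g=\nabla^*f'$. We conclude that
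\[
f=(\Nm^{-1}\Delta)^*g=(\nabla\Nm^{-1}\Delta)^*f'=c_T^*f'.\qedhere
\]
\end{proof}

\section{Reduction to Height One}
It remains to assemble the pieces. Let $L_1$ be localization at $p$-local complex $K$-theory. We use that $L_1$ preserves colimits, that $T(1)$ is $L_1$-local, and that $L_1X\to L_{K(1)}X$ is a $p$-completion (\cite[\S4]{Bou}, relying on the height one telescope theorem of \cite{Mah,Mil}).

\begin{prop}\label{prop:fiber}
For $X\in\Spch$, the fiber of $X\to L_{K(1)}X$ is negligible.
\end{prop}

\begin{proof}
We apply Corollary~\ref{cor:negligible} throughout. The fiber of $L_1X\to L_{K(1)}X$ is negligible, since $p$ is invertible on it. It remains to treat the fiber $C(X)$ of $X\to L_1X$. The functor $C$ preserves colimits and desuspensions, so we may take $X=T(n)$.

For $n=0$, the prime $p$ is invertible on $C(X)$. For $n=1$, we have $C(X)=0$. For $2\le n\le\infty$, we have $L_1X=0$ and so $C(X)=T(n)$. This is negligible by Proposition~\ref{prop:telescopes} when $n$ is finite, and because it is bounded above when $n=\infty$.
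\end{proof}

We can now prove Theorem~\ref{thm:intro}.

\begin{thm}
Let $X\in\Spch$ be connective. Restriction along $X\to\tau_{\ge0}L_{K(1)}X$ is an equivalence $\Map(\tau_{\ge0}L_{K(1)}X,G)\to\Map(X,G)$. Consequently,
\[
\Map(X,\Sph_p^\times)\simeq\Hom(\pi_0X,\FF_p^\times)\times\Map(\tau_{\ge0}L_{K(1)}X,(\Sph_p^\times)^\wedge_p).
\]
\end{thm}

\begin{proof}
For any spectrum $Y$ and $i\ge0$, Proposition~\ref{prop:covers} gives a natural isomorphism
\[
\pi_i\Map(\tau_{\ge0}Y,G)=[\tau_{\ge i}\Sigma^iY,G]\cong h(\Sigma^iY).
\]
On $\pi_i$, our map of infinite loop spaces is therefore $h(\Sigma^iL_{K(1)}X)\to h(\Sigma^iX)$. This is an isomorphism by Proposition~\ref{prop:fiber} and Corollary~\ref{cor:negligible}. The second claim follows from \eqref{eq:units}, since $\Map(X,\FF_p^\times)\simeq\Hom(\pi_0X,\FF_p^\times)$ for connective $X$.
\end{proof}

\begin{rem}\label{rem:inputs}
The argument of \cite{CarJ} starts from the two equivalences $\Map(\ZZ,\Sigma G)\simeq\pt$ and $\Sph_p^{B^2C_p}\simeq\Sph_p$. We used neither, and both follow quickly from the above.

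For the first, the higher homotopy groups of $\Map(\ZZ,\Sigma G)$ vanish because $\ZZ$ is negligible. Its $\pi_0$ is the cokernel of $[\Sph,G]\to[\tau_{\ge1}\Sph,G]$, which is zero by Proposition~\ref{prop:covers}.

For the second, take homotopy $A$-fixed points in the equivariant retraction $\Sph_p\xrightarrow{\Delta}\Sph_p^A\xrightarrow{\rho}\Sph_p$. The first map becomes evaluation at the base point, $\Sph_p^{B^2C_p}\to\Sph_p$, which thus has a left inverse. It also has a right inverse, given by the constants.
\end{rem}

\end{document}
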